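\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\title{A short proof of the BK inequality for random matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a uniform random matching in a bipartite graph, and record the uncovered
vertices on one side together with the covered vertices on the other.
M\'esz\'aros showed, using Reimer's butterfly lemma, that this random set
satisfies the BK inequality for increasing events. We give a short proof that
quotes no correlation inequality. Its only tool is that a nonzero polynomial in
one variable has finitely many roots.
\end{abstract}

\maketitle

\section{Introduction}

A family of subsets of a finite set $V$ is an \emph{increasing event} if it is
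closed under taking supersets. For increasing events $\mathcal{A}$ and
$\mathcal{B}$, the event $\mathcal{A}\square\mathcal{B}$ consists of the sets
that can be written as $U\cup W$ with $U\in\mathcal{A}$, $W\in\mathcal{B}$ and
$U\cap W=\emptyset$.

Throughout, $G=(S,T,E)$ is a finite bipartite graph with vertex set $V=S\cup T$,
and $\mathcal{M}$ is the set of all its matchings. If $M\in\mathcal{M}$ covers
the vertex set $V(M)$, we put
\[B(M)=V(M)\Delta S=(S\setminus V(M))\cup(T\cap V(M)).\]
A matching covers equally many vertices of $S$ and of $T$, so $|B(M)|=|S|$.

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[M\'esz\'aros \cite{meszaros}]\label{thm1}
If $M$ is chosen uniformly from $\mathcal{M}$, then any two increasing events
$\mathcal{A},\mathcal{B}\subseteq 2^V$ satisfy the BK inequality
\[\mathbb{P}(B(M)\in\mathcal{A}\square\mathcal{B})\le
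\mathbb{P}(B(M)\in\mathcal{A})\,\mathbb{P}(B(M)\in\mathcal{B}).\]
\end{theorem}

The inequality is named after van den Berg and Kesten \cite{bk}, who established
it for increasing events under product measures. Reimer \cite{reimer} removed
the monotonicity assumption by means of a counting inequality on the discrete
cube, known as the butterfly lemma; see also the account of Borgs, Chayes and
Randall \cite{bcr}. That lemma is the engine of the proof of van den Berg and
Jonasson \cite{bj} for uniform subsets of a fixed size, and of the proof of
Theorem~\ref{thm1} in \cite{meszaros}. Work of this kind cannot be sidestepped:
when $G$ consists of disjoint edges, Theorem~\ref{thm1} already yields Reimer's
inequality for the uniform measure (Subsection~\ref{secreimer}).

Our proof uses neither the butterfly lemma nor the operation $\square$ for
non-monotone events. It begins as in \cite{meszaros}, by grouping pairs of
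matchings according to their union, which adapts a reduction found in
\cite{bf,reimer,bj}. We then have to compare two numbers. To do so we write down
a space of polynomials $L_t$ depending on a real parameter $t$. The first number
counts elements of $L_t$ that are visibly independent at $t=1$. The second
number is visibly the dimension of $L_t$ at $t=-1$. Looking at a generic $t$
finishes the proof.

The idea of attaching a product vector to each configuration and counting
dimensions is Reimer's. His vectors are fixed, and their independence is the
hard part of his proof; here the parameter does that work. Two other related
arguments should be mentioned. Radhakrishnan and Tassion \cite{rt} treat the
butterfly lemma for increasing events on the cube by a probabilistic
interpolation between a configuration and its antipode; the events on the cube
that arise below need not be monotone. Turturean
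\cite[Theorem~3.1 and Remark~3.10]{turturean} recently proved a quantitative
strengthening of the butterfly lemma by linear algebra, see also
\cite[Section~2.5.4]{bdst}. We have not compared our dimension count with the
details of that proof, and we claim no priority over it.

The three extensions of Theorem~\ref{thm1} obtained in \cite{meszaros} come out
of the same argument.

\begin{theorem}[M\'esz\'aros \cite{meszaros}]\label{thm2}
Give each edge $e$ a weight $w(e)>0$, and write $w(F)=\prod_{e\in F}w(e)$ for
$F\subseteq E$. The conclusion of Theorem~\ref{thm1} also holds in the following
cases.
\begin{enumerate}[\upshape(i)]
\item The probability of $M$ is proportional to $w(M)$.
\item The law in {\upshape(i)} is conditioned on an event of positive
probability of the form $V_+\subseteq B(M)\subseteq V\setminus V_-$, where
$V_+,V_-\subseteq V$. In this case it holds both for $B(M)$ and for the random
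subset $B(M)\cap V'$ of $V'=V\setminus(V_+\cup V_-)$.
\item $M$ is uniform among the matchings of maximum size.
\end{enumerate}
\end{theorem}

\section{The proofs}

\subsection{The proof of Theorem \ref{thm1}}\label{secmain}

Multiplied by $|\mathcal{M}|^2$, the theorem says that in
$\mathcal{M}\times\mathcal{M}$ there are at most as many pairs $(C,D)$ with
$B(C)\in\mathcal{A}\square\mathcal{B}$ as pairs with $B(C)\in\mathcal{A}$ and
$B(D)\in\mathcal{B}$. Sort the pairs into \emph{classes} according to the edge
sets $C\cap D$ and $C\cup D$. We prove the inequality inside each class.

Fix a pair $(C,D)$. The edges of $C\Delta D$ form vertex disjoint paths and even
cycles $P_1,\dots,P_k$, none of which meets an edge of $C\cap D$. Color the
edges of each $P_j$ alternately with $1$ and $-1$. For $x\in Q=\{-1,1\}^k$, let
the matching $M_x$ consist of $C\cap D$ and, for every $j$, the edges of $P_j$
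of color $x_j$. Every pair in the class of $(C,D)$ shares out the edges of each
$P_j$ alternately, so the class consists of the $2^k$ pairs $(M_x,M_{-x})$.
Writing $B_x=B(M_x)$, we must show that $|X|\le|Y|$, where
\[X=\{x\in Q : B_x\in\mathcal{A}\square\mathcal{B}\},\qquad
Y=\{y\in Q : B_y\in\mathcal{A},\ B_{-y}\in\mathcal{B}\}.\]

Let $H_j$ be the set of the two endpoints of $P_j$, or the empty set if $P_j$ is
a cycle. Changing the sign of $x_j$ replaces $B_x$ by $B_x\Delta H_j$. The size
of $B_x$ stays equal to $|S|$, so $|B_x\cap H_j|\le1$.

For each $x\in X$, choose a partition $B_x=U\cup W$ with $U\in\mathcal{A}$ and
$W\in\mathcal{B}$, and let $J_x=\{j : H_j\cap U\ne\emptyset\}$. Then $U$ misses
$H_j$ for $j\notin J_x$, and since $|B_x\cap H_j|\le 1$, the set $W$ misses
$H_j$ for $j\in J_x$. Hence, for $y\in Q$,
\begin{align}
y_j=x_j\text{ for all }j\in J_x\quad&\Longrightarrow\quad U\subseteq B_y
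\quad\Longrightarrow\quad B_y\in\mathcal{A},\label{forceA}\\
y_j=x_j\text{ for all }j\notin J_x\quad&\Longrightarrow\quad W\subseteq B_y
\quad\Longrightarrow\quad B_y\in\mathcal{B}.\label{forceB}
\end{align}

Now consider the $2^k$-dimensional space of real polynomials $p(z_1,\dots,z_k)$
of degree at most one in each variable. For $t\in\mathbb{R}$, let $L_t$ be the
subspace defined by the linear equations
\begin{equation}\label{system}
p(y)=0\quad(y\in Q,\ B_y\notin\mathcal{A}),\qquad\quad
p(ty)=0\quad(y\in Q,\ B_y\notin\mathcal{B}).
\end{equation}
For $x\in X$, put
\[p_{x,t}(z)=\prod_{j\in J_x}(z_j+x_j)\prod_{j\notin J_x}(z_j+tx_j).\]
If $p_{x,t}(y)\neq0$ for some $y\in Q$, then the first product shows that
\eqref{forceA} applies. If $p_{x,t}(ty)\ne0$, then the second product shows that
\eqref{forceB} applies. Therefore $p_{x,t}\in L_t$ for every $t$.

Two values of $t$ are easy to understand. For $x\in Q$, the polynomial
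$q_x(z)=\prod_{j=1}^k(z_j+x_j)$ vanishes at every point of $Q$ except $x$, so
these $2^k$ polynomials form a basis of our space.
\begin{itemize}
\item At $t=1$ we have $p_{x,1}=q_x$. So the polynomials $p_{x,1}$, $x\in X$,
are linearly independent.
\item At $t=-1$ the equations \eqref{system} say that $p$ vanishes on
$Q\setminus Y$. So the $q_y$, $y\in Y$, form a basis of $L_{-1}$, and
$\dim L_{-1}=|Y|$.
\end{itemize}

If the entries of a matrix are polynomials in $t$, and it has rank $r$ at one
value of $t$, then it has rank at least $r$ at all but finitely many values,
because some $r\times r$ minor is a nonzero polynomial. Apply this to the
coefficient matrix of the polynomials $p_{x,t}$, $x\in X$, at $t=1$, and to the
matrix of the system \eqref{system} at $t=-1$, both written in the monomial
basis. We find a $t$ for which the $p_{x,t}$ are independent and
$\dim L_t\le\dim L_{-1}$. For this $t$,
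\[|X|\le\dim L_t\le\dim L_{-1}=|Y|,\]
and the theorem is proved.\qed

\subsection{The proof of Theorem \ref{thm2}}

Let $\mu$ be the law of $M$. If $\mu(C)\mu(D)$ is constant on each class, then
we may multiply the inequality $|X|\le|Y|$ of each class by this constant and
sum over the classes, which gives the BK inequality for $B(M)$. It remains to
check that the product is constant.

In case (i), this holds because $w(C)w(D)=w(C\cap D)w(C\cup D)$. In case (ii),
the class also determines how many of $C$ and $D$ cover any given vertex. Hence
it determines $B(C)\cap B(D)$ and $B(C)\cup B(D)$, and so it determines whether
$C$ and $D$ both satisfy the condition. In case (iii), the class determines
$|C|+|D|=|C\cap D|+|C\cup D|$, and so it determines whether $C$ and $D$ both
have maximum size.

Finally, the claim about $B(M)\cap V'$ in (ii) follows by regarding increasing
events in $2^{V'}$ as increasing events in $2^V$ that depend only on the
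intersection with $V'$. This identification commutes with $\square$.\qed

\subsection{The connection with Reimer's inequality}\label{secreimer}

This subsection is not needed for the proofs above. Let $G$ consist of $n$
disjoint edges. Then $B(M)$ is a uniform \emph{transversal}, that is, a set
containing exactly one endpoint of each edge. The transversals form a copy of
$\{0,1\}^n$. Let $\mathcal{X}$ and $\mathcal{Y}$ be arbitrary sets of
transversals. Say that $U\subseteq V$ \emph{forces} $\mathcal{X}$ if every
transversal containing $U$ lies in $\mathcal{X}$. The sets forcing $\mathcal{X}$
form an increasing event $\mathcal{A}$, and those forcing $\mathcal{Y}$ form an
increasing event $\mathcal{B}$.

The transversals in $\mathcal{A}$ and in $\mathcal{B}$ are exactly the members
of $\mathcal{X}$ and of $\mathcal{Y}$. A transversal lies in
$\mathcal{A}\square\mathcal{B}$ exactly when it has two disjoint subsets, one
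forcing $\mathcal{X}$ and the other forcing $\mathcal{Y}$. This is the usual
definition of the disjoint occurrence of arbitrary events. So
Theorem~\ref{thm1} contains Reimer's inequality for the uniform measure on
$\{0,1\}^n$, and Subsection~\ref{secmain} includes a complete proof of it.

\end{document}
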